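\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\newtheorem{cormain}[thmmain]{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lma}{Lemma}
\newtheorem{rmk}{Remark}

\title[Eigenvalues without Lagrangians]{Eigenvalues of quantum multiplication without Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a smooth projective variety, with an integral K\"ahler form which is monotone on spheres, whose monotone Fukaya category is zero in characteristic zero. None of the eigenvalues of quantum multiplication by $c_1$ is accounted for by a monotone Lagrangian, although in each positive characteristic a single Lagrangian accounts for all of them. The variety is a toric bundle over an abelian surface. For toric bundles over rational symplectic tori we determine exactly which eigenvalues come from monotone Lagrangians, and the answer is arithmetic. We also show that twistor spaces of hyperbolic manifolds of dimension at least six, for which $c_1=[\omega]$, contain no monotone Lagrangian torus with nonzero Floer cohomology.
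\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a closed symplectic manifold which is monotone, meaning that $[\omega]$ and $c_1$ agree on spheres. A monotone Lagrangian $L\subset X$ with a local system has an obstruction number $\m_0$, which counts Maslov 2 discs. If the Floer cohomology of $L$ is nonzero then $\m_0$ is an eigenvalue of quantum multiplication by $c_1$ \cite{Aur}. We say that such an eigenvalue is \emph{realised}. One expects every eigenvalue to be realised. This holds for toric Fano varieties \cite{CO}, and it holds whenever the closed-open map from quantum cohomology to the Hochschild cohomology of the monotone Fukaya category is an isomorphism, in the spirit of Kontsevich's conjecture \cite{Kon} (see \cite{RS,Sh}).

Evans \cite{Ev} tested this expectation on the twistor spaces of hyperbolic 6-manifolds \cite{Rez,FP}, which are $\CC\PP^3$-bundles over an aspherical base. He realised two eigenvalues by Reznikov's lifts of totally geodesic submanifolds, and asked for Lagrangians with four further ``exotic'' values of $\m_0$ to be found or ruled out. Those four eigenvalues later proved to be a miscalculation (see \cite{Hug}). The question behind them remained: can an eigenvalue ever be ruled out? We show that it can, using another 12-dimensional bundle of Fano varieties over an aspherical base. In fact all the eigenvalues can be ruled out at once.

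\begin{thmmain}\label{A}
There is a smooth projective variety $X$ of complex dimension 6, with an integral K\"ahler form which is monotone on spheres, having the following properties.
\begin{enumerate}
\item In characteristic zero, every closed monotone oriented spin Lagrangian in $X$ has vanishing Floer cohomology, for every local system of finite rank. So no eigenvalue is realised and the monotone Fukaya category is zero.
\item There is a monotone Lagrangian $N\subset X$ such that, for every prime $p$, every eigenvalue over $\overline{\mathbb{F}}_p$ is realised by a local system on $N$.
\end{enumerate}
\end{thmmain}
\begin{proof}
Apply Theorem \ref{B} to the example of Section \ref{mainex}.
\end{proof}

Part (2) shows that $X$ is not short of monotone Lagrangians, or even of nondisplaceable ones. The obstruction is arithmetic. To describe it, let $F$ be a monotone toric manifold with torus $T$, cocharacter lattice $\ft_\ZZ$ and superpotential $W$. Let $B=V/\Pi$ be a torus with a constant symplectic form $\sigma$ proportional to a rational one. A principal $T$-bundle over $B$ has a Chern class $\kappa:\Lambda^2\Pi\to\ft_\ZZ$, and the associated $F$-bundle $X\to B$ is monotone for a natural coupling form, whenever that form is nondegenerate (Section \ref{setting}). By a \emph{Lagrangian sublattice} we mean the intersection of $\Pi$ with a rational Lagrangian subspace of $(V,\sigma)$.

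\begin{thmmain}\label{B}
Over an algebraically closed field, the eigenvalues of quantum multiplication by $c_1(X)$ are the critical values of $W$. In characteristic zero, an eigenvalue $\lambda$ is realised if and only if there are a critical point $y$ with $W(y)=\lambda$ and a Lagrangian sublattice $\Pi_0$ such that
\begin{equation}\label{crit}
y^{\kappa(\gamma,\delta)}\text{ is a root of unity for all }\gamma,\delta\in\Pi_0.
\end{equation}
The condition is sufficient in every characteristic.
\end{thmmain}
\begin{proof}
This combines Lemma \ref{qh}, Proposition \ref{exist} and Proposition \ref{necessary}.
\end{proof}

Informally, the part of $X$ belonging to $y$ behaves like $B$ with the $B$-field $y^\kappa$; this is in line with Teleman's picture of torus actions on Fukaya categories \cite{Tel}. Although $[\omega]$ is integral, $y$ is an algebraic number produced by counting discs, and the $B$-field can have infinite order. Realised and exotic eigenvalues can also coexist, as Evans envisaged.

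\begin{cormain}\label{C}
There is a smooth projective variety of complex dimension 6, monotone on spheres, for which quantum multiplication by $c_1$ has ten distinct complex eigenvalues. Exactly four of them are realised.
\end{cormain}

Like Theorem \ref{B}, our last result is proved by studying Seidel elements in a covering space. It concerns the twistor spaces themselves, where $[\omega]$ is proportional to $c_1$ in all of $H^2$. Reznikov's Lagrangians have large fundamental groups, and we show that this cannot be avoided.

\begin{thmmain}\label{D}
Let $Z$ be the twistor space of a closed oriented hyperbolic $2n$-manifold, $n\geq3$. Let $L\subset Z$ be a closed connected monotone oriented spin Lagrangian with nonzero Floer cohomology for some complex local system of finite rank. Then the image of $\pi_1(L)$ in $\pi_1(Z)$ contains a nonabelian free group. In particular, no eigenvalue is realised by a torus.
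\end{thmmain}

Floer cohomology is known to depend sensitively on the characteristic \cite{EL} and on the rank of the local system \cite{Kons}, and irrational symplectic forms have been used to exclude certain Lagrangians in K3 surfaces \cite{SS}. We know of no earlier projective manifold with an unrealised eigenvalue, and of no earlier closed manifold with $c_1=[\omega]$ in which all monotone tori are Floer-trivial.

\begin{rmk}
The variety in Theorem \ref{A} is not Fano: $[\omega]-c_1$ is a nonzero class pulled back from the base. If we give up projectivity this class can be made arbitrarily small (Remark \ref{near}), but our method cannot make it zero. Also, our theorems concern monotone Lagrangians. We expect that the non-monotone unobstructed Lagrangians in the manifold of Theorem \ref{A} are Floer-trivial in characteristic zero too, but we do not prove it.
\end{rmk}

\subsection{Outline of the paper}
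Section \ref{floer} lists the Floer theory we use. Section \ref{bundles} introduces toric bundles, computes their eigenvalues and constructs Lagrangians when \eqref{crit} holds.

The converse takes two steps. In Section \ref{cover} we lift an arbitrary monotone Lagrangian $L$ to a cover in which it can be displaced by flux. It follows that $HF(L,L\otimes\xi)$ vanishes for generic $\xi$ in any one-parameter group of local systems. In Section \ref{susp} we show that if $HF(L,L)\neq0$ then, up to sign, $HF(L,L\otimes\xi)\neq0$ for every power $\xi$ of $y^{\kappa(\gamma,\cdot)}$. Together these force \eqref{crit}. The examples are in Section \ref{examples} and Theorem \ref{D} is proved in Section \ref{twistor}.

\section{Floer-theoretic preliminaries}\label{floer}
Fix an algebraically closed field $\kk$ and set the Novikov variable equal to 1. All symplectic manifolds are monotone, and either closed or geometrically bounded. Lagrangians are closed and connected unless we say otherwise.

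A \emph{brane} is an oriented spin Lagrangian $L$, on whose discs the area is half the Maslov index, together with a local system $\mE$ of finite rank over $\kk$. We require that the signed sum of the holonomies around the Maslov 2 discs through a generic point is a scalar $\m_0(L)$. This is the condition for the Floer differential to square to zero, and it is automatic if $\mE$ is irreducible. If $\xi$ is a rank one local system on the ambient manifold then $L\otimes\xi$ is a brane with the same $\m_0$. A \emph{monotone pair} consists of two branes with equal $\m_0$ such that area is half the Maslov index on every annulus joining them.

We use the following standard facts. See \cite{BC,BC2,RS,Sh}, and \cite{Kons} for local systems of higher rank.
\begin{itemize}
\item[(F1)] A monotone pair has a finite-dimensional Floer cohomology $HF(L_0,L_1)$, which splits over the components of the space of paths from $L_0$ to $L_1$. It is invariant under Hamiltonian isotopy of either brane. For any brane, $HF(L,L)$ is computed by the pearl complex, so it does not change if $L$ is lifted to a covering space.
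\item[(F2)] Each summand of $HF(L_0,L_1)$ is a module over quantum cohomology. In characteristic zero $c_1$ acts as $\m_0$ \cite{Aur,Sh}.
\item[(F3)] A Hamiltonian loop $\psi_t$ defines an automorphism of $HF(L_0,L_1)$: apply $z(t)\mapsto\psi_tz(t)$ to paths, transform the Floer data accordingly, and compose with a continuation map. For a circle action with fixed points on a closed manifold, this automorphism is multiplication by the Seidel element \cite{Sei,HLL,CC}, up to a sign on each summand.
\end{itemize}
The proof of (F3) is a gluing argument. The sign comes from comparing two identifications of orientation lines over the path space, and we will never need to know it. Facts (F2) and (F3) also hold for the action of $QH^*(X)$ on branes in $X'\times T^*T$, where $X'$ covers a closed manifold $X$, because spheres in $X$ lift to $X'$.

In a noncompact manifold these structures do not depend on which geometrically bounded almost complex structure we use. Indeed, the curves we count have bounded energy, so for a given $J$ they stay in a compact set, and $J$ may be changed at will outside a larger one. In particular Floer cohomology is preserved by arbitrary symplectomorphisms.

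\section{Toric bundles over tori}\label{bundles}
\subsection{Setting}\label{setting}
Let $T=\ft/\ft_\ZZ$ act on the toric manifold $(F,\omega_F)$ with moment map $\mu$. Our convention is $\iota_v\omega_F=-d\ip{\mu,v}$. We assume that the moment polytope is
\[\Delta=\{\mu\in\ft^*:\ip{\mu,v_i}\geq-1\text{ for all }i\},\]
where the $v_i\in\ft_\ZZ$ are primitive. Then $[\omega_F]=c_1(F)$, and $\mu^{-1}(0)$ is the monotone orbit. For $y\in\Hom(\ft_\ZZ,\kk^*)$ write $y^v$ for its value on $v$. The superpotential is $W(y)=\sum_iy^{v_i}$.

Let $P\to B$ be a principal $T$-bundle with a connection $A$ whose curvature is the constant form $\kappa$. On $\pi:X=P\times_TF\to B$ consider the closed form
\[\omega=\omega_F+d\ip{\mu,A}+\pi^*\sigma.\]
It equals $\omega_F$ on the fibres and $\sigma+\ip{\mu,\kappa}$ on the horizontal spaces, which are $\omega$-orthogonal to the fibres. We assume that
\begin{equation}\label{nondeg}
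\sigma+\ip{\mu,\kappa}\text{ is nondegenerate for all }\mu\in\Delta,
\end{equation}
so that $\omega$ is symplectic. This holds if $\sigma$ is large. Since $\Delta$ is convex and contains $0$, it persists when $\sigma$ is multiplied by a constant greater than 1. The torus $T$ acts on $X$ with moment map $\mu$.

The horizontal bundle deforms symplectically to $\pi^*(TB,\sigma)$, so has zero Chern class. The vertical Chern class and the class of $\omega_F+d\ip{\mu,A}$ both equal the sum of the fibrewise toric divisors. Hence
\begin{equation}\label{class}
[\omega]=c_1(X)+\pi^*[\sigma],
\end{equation}
and $X$ is monotone on spheres. Note that $\pi_1(X)=\Pi$.

\subsection{Quantum cohomology}
Recall that $QH^*(F)$ is the ring of functions on the critical scheme of $W$. Under this identification $c_1$ is $W$, and the Seidel element $\mS(v)$ of the loop $v\in\ft_\ZZ$ is $y^v$, for a suitable convention on the direction of loops \cite{MT}.

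\begin{lma}\label{qh}
Restriction to a fibre is a surjective ring homomorphism $QH^*(X)\to QH^*(F)$ which preserves $c_1$ and Seidel elements, and has nilpotent kernel. So the characters of $QH^{even}(X)$ correspond to the critical points $y$ of $W$, with $c_1\mapsto W(y)$ and $\mS(v)\mapsto y^v$.
\end{lma}
\begin{proof}
By deformation invariance we may take $\sigma$ large. Choose a tame almost complex structure for which $\pi$ is holomorphic and which is generic along the fibres. Holomorphic spheres, and the sections which define $\mS(v)$, project to points of $B$. Their moduli spaces are therefore families over $B$ of the moduli spaces for $F$. Thus restriction preserves products and Seidel elements, and the quantum product is linear over $H^*(B)$. By Leray--Hirsch, restriction is onto and its kernel is generated by $H^{>0}(B)$.
\end{proof}

\subsection{A model for Lagrangian covers}\label{model}
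Let $\Pi_0$ be a Lagrangian sublattice with span $V_0$. Put $K=V_0/\Pi_0\subset B$ and $N=P|_K$. Let
\[Y=(N\times_TF)\times V_0^*,\qquad\omega=\omega_F+d\ip{\mu,A|_N}+dp\wedge dq,\]
where $q\in K$ and $p\in V_0^*$. We regard $N$ as the subset $\{\mu=0,\ p=0\}$ of $Y$, and also as a subset of $\mu^{-1}(0)=P\subset X$.

\begin{lma}\label{moser}
The cover of $X$ with fundamental group $\Pi_0$ is $T$-equivariantly symplectomorphic to $Y$, by a map preserving $\mu$ and $N$.
\end{lma}
\begin{proof}
A Lagrangian complement to $V_0$ identifies $(V/\Pi_0,\sigma)$ with $(T^*K,dp\wedge dq)$. Let $m_\tau(q,p)=(q,\tau p)$. Parallel transport along rays in $p$ identifies the pullback of $P$ with $N\times V_0^*$. In this gauge $A=A|_N+\alpha$, where the coefficients of $\alpha$ are linear in $p$ and independent of $q$. Consider
\[\omega_\tau=\omega_F+d\ip{\mu,A|_N+m_\tau^*\alpha}+dp\wedge dq,\qquad0\leq\tau\leq1.\]
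The horizontal part of $\omega_\tau$ is $\sigma+\ip{\mu,m_\tau^*\kappa}$. For $\tau>0$ this is $\tau^{-1}m_\tau^*(\sigma+\ip{\tau\mu,\kappa})$, which is nondegenerate by \eqref{nondeg}. For $\tau=0$ it is $dp\wedge dq$ plus a form in $dq$ alone, which is also nondegenerate.

The Moser vector field is $\omega_\tau$-dual to $-\ip{\mu,\partial_\tau m_\tau^*\alpha}$. It is horizontal and $T$-invariant, so it preserves $\mu$. Its projection to $T^*K$ is linear in $p$, so it is complete and vanishes where $p=0$.
\end{proof}

\subsection{Lagrangian lifts}
The submanifold $N\subset X$ plays the part of a Reznikov Lagrangian: it is a fibrewise lift of a totally geodesic submanifold of the base.

\begin{prp}\label{exist}
If $y$ is a critical point of $W$ satisfying \eqref{crit} then $N$ carries a brane structure with $\m_0=W(y)$ and $HF(N,N)\neq0$.
\end{prp}
\begin{proof}
The form $\omega$ restricts to $\pi^*\sigma$ on $\mu^{-1}(0)$, so $N$ is Lagrangian. It is monotone because $\pi_2(X,N)=\pi_2(F,\mu^{-1}(0))$. Invariant vertical vector fields and horizontal lifts of constant vector fields frame $N$, giving an orientation and a spin structure.

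The group $\pi_1(N)$ is a central extension of $\Pi_0$ by $\ft_\ZZ$ with commutator $\pm\kappa$. Suppose the numbers in \eqref{crit} are $m$-th roots of unity. Then $y$ kills the commutators of the preimage of $m\Pi_0$, so it extends to a character of that preimage. Inducing up gives a local system $\mE$ of finite rank on which $v\in\ft_\ZZ$ acts by the scalar $y^v$.

By (F1) and Lemma \ref{moser} we may take $\sigma$ large, and hence make $\pi$ holomorphic. Discs on $N$ then project to points, since $\pi_2(B,K)=0$. They are the discs on the monotone orbit of $F$, so $\m_0=W(y)$ by \cite{CO}.

Now filter the pearl complex by the base, as in \cite[Section 12.2]{Ev}. Take a Morse function on $K$ with a unique minimum $b$. On $N$ take a Morse function with a pseudo-gradient which projects to the gradient on $K$. Pearly trajectories project to gradient lines. Therefore the generators over $b$ span a quotient of the pearl cochain complex, namely the pearl complex of the monotone orbit with holonomy $y$, tensored with $\End(\mE_b)$. If the data in this fibre are regular then, by Gromov compactness, the description survives a small generic perturbation of all the data. The unit maps to the unit of the quotient, which is not exact because $y$ is critical \cite{CO}.
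\end{proof}

\section{Monotone Lagrangians in the cover}\label{cover}
\begin{lma}\label{isotropic}
Every brane $L\subset X$ lifts to the cover $Y$ associated with some Lagrangian sublattice $\Pi_0$.
\end{lma}
\begin{proof}
Take two based loops in $L$, with classes $\gamma,\delta\in\Pi$. Their commutator bounds a punctured torus in $L$. It also bounds a disc in $X$, because $\pi_1(X)$ is abelian. The area and Maslov index vanish on the punctured torus, and $L$ is monotone, so $[\omega]-c_1$ vanishes on the union. By \eqref{class} this says $\sigma(\gamma,\delta)=0$. So the image of $\pi_1(L)$ is isotropic. As $\sigma$ is proportional to a rational form, the image lies in a Lagrangian sublattice.
\end{proof}

From now on we work in $Y$, where $[\omega]=c_1$ and $\pi_1(Y)=\Pi_0$. The next observation will be used to recognise monotone pairs.

\begin{lma}\label{defect}
Suppose $[\omega]=c_1$ and the ambient fundamental group is abelian. On annuli joining two given branes, the area minus half the Maslov index depends only on the homotopy class of the core loop, and does so additively. In particular $(L,L\otimes\xi)$ is a monotone pair in $Y$.
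\end{lma}
\begin{proof}
Choose a connection on the anticanonical bundle with Chern form $\omega$. Comparing it with the canonical trivialisation along a brane $L_i$ gives a class $\eta_i\in H^1(L_i;\RR)$, and the quantity in question is $\eta_0(\partial_0)-\eta_1(\partial_1)$. By monotonicity $\eta_i$ vanishes on loops which bound discs, so it factors through the ambient fundamental group.
\end{proof}

The following is a version of Damian's vanishing theorem for Floer--Novikov homology \cite{Dam}. We prove it using Fukaya's trick \cite{Fuk}.

\begin{lma}\label{flux}
Let $L\subset Y$ be a brane and $0\neq a\in\Hom(\Pi_0,\ZZ)$. Then $HF(L,L\otimes t^a)=0$ for all but finitely many $t\in\kk^*$.
\end{lma}
\begin{proof}
Let $L_s$ be the image of $L$ under the symplectic isotopy $p\mapsto p+sa$, for $s\geq0$. Replace $L_s$ by a Hamiltonian isotopic brane $L'$ transverse to $L$. After choosing reference paths, each strip $u$ has an integer $a(u)$ measuring its boundary class. With a suitable sign for $a(u)$, strips of fixed index and fixed ends have energy $s\,a(u)$ plus a constant.

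Weight strips by $t^{a(u)}$. For $s>0$ Gromov compactness gives a complex over the field $\kk((t))$. The same energy identity shows that continuation maps converge, so the dimension $d(s)$ of its cohomology is independent of choices. For $s=0$ the sums are finite, and we obtain the complex over $\kk[t^{\pm1}]$ which computes the groups in the statement, up to inverting $t$.

The function $d$ is locally constant on $[0,\infty)$. Indeed, fix $s$, $L'$ and a regular $J$. For $s'$ near $s$, the translate of $L'$ by $(s'-s)a$ is Hamiltonian isotopic to $L_{s'}$. By transversality it equals $f(L')$, for a compactly supported diffeomorphism $f$ which preserves $L$ and is $C^1$-close to the identity. Then $f_*J$ is tame, and $f$ identifies the moduli spaces for $s$ and $s'$ together with their weights.

For large $s$ we have $L\cap L_s=\emptyset$. Hence $d(0)=0$, which is the claim.
\end{proof}

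\section{Suspensions}\label{susp}
\subsection{Definition}
Give $T^*T=T\times\ft^*$ the form $ds\wedge d\theta$. Let $T_x$ be the zero section, with its translation-invariant spin structure and the local system $x\in\Hom(\ft_\ZZ,\kk^*)$. For a Hamiltonian $T$-manifold $M$, the map
\[\Psi(z,\theta,s)=(\theta z,\theta,s-\mu(z))\]
is a symplectomorphism of $M\times T^*T$. The \emph{suspension} of a brane $L\subset M$ is
\[S(L)=\Psi(L\times T_1)=\{(\theta z,\theta,-\mu(z)):z\in L,\ \theta\in T\}.\]
Its local system is pulled back from $L$, and $\m_0(S(L))=\m_0(L)$.

\begin{lma}\label{pairs}
For a brane $L\subset Y$, the pair $(S(L),(L\otimes\xi)\times T_x)$ is monotone. The same holds with $T$ replaced by a subtorus.
\end{lma}
\begin{proof}
By Lemma \ref{defect} it is enough to check two kinds of annulus. For a loop $\ell$ in $L$, take $(\ell(t),0,-\tau\mu(\ell(t)))$ with $0\leq\tau\leq1$. This has zero area and zero Maslov index.

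For $v\in\ft_\ZZ$, we must join the loops $\Psi(z,tv,0)$ and $(z,tv,0)$. Slide $z$ to a fixed point $z_0$ in both, which sweeps out no area, and then join them in $T^*T$. Up to a common sign, the area is $-\ip{\mu(z_0),v}$ and half the Maslov index is the sum of the weights of $v$ at $z_0$. These are equal by our normalisation of $\Delta$.
\end{proof}

\subsection{An exact triangle}
The next lemma adapts the cobordism argument of Biran and Cornea \cite{BCcob} to the cylinder; compare \cite{CC}.

\begin{lma}\label{cylinder}
Let $T=S^1$, and suppose that $(S(L),L'\times T_x)$ is a monotone pair in $M\times T^*T$. If $HF(L,L')=0$ then $HF(S(L),L'\times T_x)=0$ for every $x\in\kk^*$. If $HF(L,L')\neq0$ then $HF(S(L),L'\times T_x)\neq0$ for some $x\in\kk^*$.
\end{lma}
\begin{proof}
Assume $L$ and $L'$ are transverse. Choose a degree one map $f:S^1\to S^1$ which is zero outside a short interval $I$. The flow of the Hamiltonian $(f(\theta)-\theta)\mu$ carries $S(L)$ to
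\[\{(f(\theta)z,\theta,-f'(\theta)\mu(z)):z\in L,\ \theta\in S^1\}.\]
This is the product of $L$ with the zero section, except over a box $I\times[-R,R]$. Move $L'\times T_x$ to $L'\times c$, where $c$ is the graph of an exact 1-form which has two transverse zeros and passes above the box. The curve $c$ and the zero section cut out two bigons. Call them $D_1$ and $D_2$, where $D_1$ is the one meeting the box. Put the holonomy $x$ on the arc of $c$ bounding $D_2$.

Use almost complex structures which are products except over a neighbourhood of the box. By the open mapping theorem, the projection of a strip to the cylinder has degree zero over the unbounded regions, and nonnegative degrees over $D_2$ and over the part of $D_1$ outside the box. Its boundary on $c$ shows that the sum of these two degrees is $0$ or $1$. If the sum is $0$, the strip lies in the fibre over a corner. Otherwise it runs between the corners, always in the same direction. The Floer complex is therefore
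\[\mathrm{Cone}\left(f_1+x^{\pm1}f_2:CF(L,L')\to CF(L,L')\right),\]
where $f_i$ counts strips over $D_i$ and does not depend on $x$.

Rigid strips over $D_2$ have constant $M$-component, so $f_2$ is an isomorphism. To study $f_1$, cut the cylinder through $D_2$ and extend both Lagrangians to $M\times\RR^2$ by horizontal ends, with the ends of $c$ below the axis. The Floer complex of this pair is $\mathrm{Cone}(f_1)$. A compactly supported Hamiltonian isotopy of the plane pushes the extended curve below both the box and the axis. Such isotopies preserve Floer cohomology \cite{BCcob}, so $f_1$ is a quasi-isomorphism.

On cohomology, $\det(f_1+wf_2)$ is thus a polynomial in $w$ of degree $\dim HF(L,L')$ with nonzero constant term. Both claims follow.
\end{proof}

The suspension by a torus is an iterated suspension by circles. By Lemma \ref{pairs} and induction, Lemma \ref{cylinder} holds for the whole torus $T$ acting on $Y$, with $L'=L\otimes\xi$.

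\subsection{The holonomy is a critical point}
\begin{lma}\label{eigen}
Suppose $\kk$ has characteristic zero and $HF(S(L),L\times T_x)\neq0$, for a brane $L\subset Y$. Then $W$ has a critical point $y$ with $W(y)=\m_0(L)$ and $x^2=y^{\pm2}$.
\end{lma}
\begin{proof}
The group $T\times T$ acts on $Y\times T^*T$, the first factor on $Y$ and the second by rotating $T^*T$. The diagonal subgroup preserves $S(L)$ and the second factor preserves $L\times T$. So the construction in (F3) applies to any path $g(t)$ in $T\times T$ which starts in the diagonal and ends in the second factor. The resulting map on Floer cohomology is constant in families of such paths, provided we transport the brane structures along the motion of the endpoints.

The loop $v\in\ft_\ZZ$ in the first factor lifts to the segment from $(0,0)$ to $(v,0)$ in $\ft\oplus\ft$. Deform it to the constant path at $(v,v)$, moving its start along the diagonal and its end along $\{v\}\times\ft$. The start traverses a loop along whose orbits $S(L)$ has trivial holonomy. The end traverses a loop along whose orbits $L\times T_x$ has holonomy $x^v$. By (F3), the Seidel element $\mS(v)$ therefore acts on each summand of Floer cohomology as $\pm x^{\epsilon v}$. Here $\epsilon=\pm1$ depends only on conventions.

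The commutative algebra $QH^{even}(X)$ has a common eigenvector in a nonzero summand. By Lemma \ref{qh} its character is a critical point $y$. Then $y^v=\pm x^{\epsilon v}$ for all $v$, and $W(y)=\m_0(L)$ by (F2).
\end{proof}

\subsection{Twisting}
We come to the step which uses the curvature of the bundle. For $\gamma\in\Pi_0$ put $a=\kappa(\gamma,\cdot)\in\Hom(\Pi_0,\ft_\ZZ)$. We also view $a$ as a constant $\ft$-valued 1-form on $K$. Then $x^a$ is a rank one local system on $Y$.

\begin{lma}\label{twist}
For every brane $L\subset Y$, and all $\xi$ and $x$,
\[HF(S(L),(L\otimes\xi)\times T_x)\cong HF(S(L),(L\otimes\xi x^{-a})\times T_x).\]
\end{lma}
\begin{proof}
Write points of $Y$ as $(w,p)$, and let $q\in K$ be the image of $w$. The Hamiltonian vector field of the function $p(\gamma)$ is the horizontal lift of the constant field $\gamma$, together with $\dot p=-\ip{\mu,a}$. In unit time $q$ returns to its starting point, so the time-one map is
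\[G(w,p)=(h(q)w,\ p-\ip{\mu,a}),\]
where $h:K\to T$ is the holonomy of $A$ around the loops in direction $\gamma$. The Lie derivative of $A$ along the horizontal lift is $a$, so $dh=a$. Since $G$ commutes with $T$ and preserves $\mu$, the brane $S(GL)$ is the image of $S(L)$ under $G\times\mathrm{id}$. In particular it is Hamiltonian isotopic to $S(L)$.

Now define
\[\Phi(w,p,\theta,s)=(w,\ p-\ip{s,a},\ \theta+h(q),\ s).\]
This is a symplectomorphism of $Y\times T^*T$, because the two extra terms $\mp ds\wedge a$ cancel. For $(w,p)\in L$ it sends the point
\[\big((\theta+h(q))w,\ p-\ip{\mu,a},\ \theta,\ -\mu\big)\in S(GL)\]
to the point
\[\big((\theta+h(q))w,\ p,\ \theta+h(q),\ -\mu\big)\in S(L).\]
In terms of the parametrisations by $L\times T$, this is the shear $(z,\theta)\mapsto(z,\theta+h(q))$. The shear preserves the orientation, the spin structure and any local system pulled back from $L$. So $\Phi(S(GL))=S(L)$ as branes.

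On $L\times T$, where $s=0$, the map $\Phi$ acts by the same shear. It carries the brane $(L\otimes\xi)\times T_x$ to $(L\otimes\xi x^{-a})\times T_x$. The lemma follows by applying first the Hamiltonian isotopy and then $\Phi$.
\end{proof}

\subsection{Ruling out Lagrangians}
\begin{prp}\label{necessary}
Suppose $\kk$ has characteristic zero and $L\subset X$ is a brane with $HF(L,L)\neq0$. Then \eqref{crit} holds for some Lagrangian sublattice $\Pi_0$ and some critical point $y$ with $W(y)=\m_0(L)$.
\end{prp}
\begin{proof}
Lift $L$ to $Y$ by Lemma \ref{isotropic}. By Lemma \ref{cylinder} there is an $x$ with $HF(S(L),L\times T_x)\neq0$. Lemma \ref{eigen} gives a critical point $y$ with $W(y)=\m_0(L)$ and $x^2=y^{\pm2}$.

Fix $\gamma\in\Pi_0$ and let $\xi=x^{\kappa(\gamma,\cdot)}$. By Lemma \ref{twist}, the group $HF(S(L),(L\otimes\xi^m)\times T_x)$ is nonzero for every integer $m$. By Lemma \ref{cylinder} again,
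\[HF(L,L\otimes\xi^m)\neq0\qquad\text{for all }m\in\ZZ.\]
The set of $\xi'\in\Hom(\Pi_0,\kk^*)$ with $HF(L,L\otimes\xi')\neq0$ is Zariski closed, since these groups are computed by a finitely generated complex over $\kk[\Pi_0]$. If $\xi$ had infinite order, the set would therefore contain a subtorus of positive dimension. It would then contain a nontrivial one-parameter subgroup, contradicting Lemma \ref{flux}. So $\xi$ has finite order for each $\gamma$, and \eqref{crit} follows.
\end{proof}

\section{Examples}\label{examples}
\subsection{The base}
Let $B=\CC^2/\ZZ[i]^2$, with coordinates $z_j=x_j+iy_j$. For a large integer $k$ put
\[\sigma=k(dx_1\wedge dy_1+3\,dx_2\wedge dy_2),\qquad\kappa_1+i\kappa_2=dz_1\wedge d\bar z_2.\]
The forms $\sigma,\kappa_1,\kappa_2$ are real, integral and of type $(1,1)$.

\begin{lma}\label{noplane}
No rank two sublattice of $\Pi=\ZZ[i]^2$ is isotropic for all of $\sigma,\kappa_1,\kappa_2$.
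\end{lma}
\begin{proof}
Given two lattice vectors, let $a_j$, $c$ and $e$ be the values on them of $dx_j\wedge dy_j$, $dz_1\wedge d\bar z_2$ and $dz_1\wedge dz_2$. The Pl\"ucker relation is
\begin{equation}\label{plucker}
|e|^2-|c|^2=-4a_1a_2.
\end{equation}
If all three forms vanish then $c=0$ and $a_1=-3a_2$, so $|e|^2=12a_2^2$. But $e\in\ZZ[i]$, and $12a_2^2$ is a sum of two squares only if $a_2=0$. Hence $a_1=a_2=c=e=0$ and the vectors are dependent.
\end{proof}

\subsection{The fibres}
Let $F'$ and $F''$ be the monotone blow-ups of $\CC\PP^2$ at one and two points. In suitable coordinates their superpotentials are
\[W'=u_1+u_2+u_1u_2+\frac1{u_1u_2},\qquad W''=w_1+w_2+\frac1{w_1}+\frac1{w_2}+\frac1{w_1w_2}.\]
The critical points of $W'$ are $u_1=u_2=u$ with
\[u^4+u^3-1=0,\]
and the critical value is $3u+2u^2$. At a critical point of $W''$, either $w_1=w_2$ or $w_1w_2=-1$. Accordingly $w=w_1$ satisfies
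\[w^3-w-1=0\qquad\text{or}\qquad w^2+w-1=0.\]

All three polynomials are irreducible over $\QQ$ (reduce modulo 2), and each has a real root other than $\pm1$. So their roots are algebraic units and are not roots of unity. The resolvent cubic $t^3+4t+1$ of the quartic is irreducible, so the Galois group of the quartic acts 2-transitively on its roots. In particular $\QQ(u)$ has no subfields other than $\QQ$ and itself.

\subsection{Proof of Theorem \ref{A}}\label{mainex}
Take $F=F'\times F''$ and $\kappa=\kappa_1v'+\kappa_2v''$, where $v',v''\in\ft_\ZZ$ are given by $y^{v'}=u_1$ and $y^{v''}=w_1$. Since $\kappa$ has type $(1,1)$, the bundle $X$ is holomorphic and $\omega$ is K\"ahler for large $k$. The class \eqref{class} is integral, so $X$ is projective. It has complex dimension 6.

At a critical point we have $y^\kappa=u^{\kappa_1}w^{\kappa_2}$. In characteristic zero, suppose $u^aw^b$ is a root of unity. Then $u^{ma}=w^{-mb}$ for some $m>0$. This number lies in $\QQ(u)\cap\QQ(w)$, which is $\QQ$ because $\QQ(w)$ has degree at most 3. Being a unit it is $\pm1$, so $a=b=0$. Thus \eqref{crit} would force $\kappa_1$ and $\kappa_2$ to vanish on a Lagrangian sublattice, contradicting Lemma \ref{noplane}. By Theorem \ref{B} no eigenvalue is realised, which proves (1).

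Every nonzero element of $\overline{\mathbb{F}}_p$ is a root of unity. So in characteristic $p$ condition \eqref{crit} holds for every critical point and any fixed $\Pi_0$. Proposition \ref{exist} gives (2).\qed

\subsection{Proof of Corollary \ref{C}}
Take instead $F=F'\times F'$, with $v'$ and $v''$ corresponding to the coordinate $u_1$ in the two factors. Let $r_1,\dots,r_4$ be the roots of the quartic and put $\lambda_i=3r_i+2r_i^2$. The eigenvalues are the numbers $\lambda_i+\lambda_j$.

By 2-transitivity, the permutation representation $\QQ^4$ of the Galois group is the sum of the diagonal and an irreducible complement. A coincidence among the ten sums $\lambda_i+\lambda_j$, $i\leq j$, would give a linear relation lying in that complement. All the $\lambda_i$ would then be equal, hence rational, which is false. Similarly, the multiplicative relations among the $r_i$ modulo roots of unity span a proper subrepresentation containing the diagonal, so they span only the diagonal.

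Hence $r_i$ and $r_j$ are multiplicatively independent for $i\neq j$. By Lemma \ref{noplane} and Theorem \ref{B}, the six eigenvalues $\lambda_i+\lambda_j$ with $i<j$ are not realised. For $i=j$ we need a rational plane isotropic for $\sigma$ and $\kappa_1+\kappa_2$. Any nonzero vector in $\QQ^4$ lies in one, since its common orthogonal for the two forms has dimension at least 2. So the four eigenvalues $2\lambda_i$ are realised.\qed

\begin{rmk}\label{near}
In Section \ref{mainex} we could instead use the hyperk\"ahler triple
\[\sigma=\varepsilon(dx_1\wedge dy_1+dx_2\wedge dy_2),\qquad\kappa_1+i\kappa_2=dz_1\wedge dz_2.\]
Now \eqref{nondeg} holds for every $\varepsilon>0$, and Lemma \ref{noplane} again follows from \eqref{plucker}. This gives symplectic forms in classes arbitrarily close to $c_1(X)$ for which no eigenvalue is realised in characteristic zero.
\end{rmk}

\section{Twistor spaces}\label{twistor}
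\subsection{The cyclic covers}
Let $Z$ be as in Theorem \ref{D}, and take $\kk=\CC$. The universal cover $\tilde Z$ is the coadjoint orbit $SO^+(2n,1)/U(n)$, and $Z$ is its quotient by a torsion-free cocompact lattice $\Gamma=\pi_1(Z)$. The minimal Chern number is $2(n-2)$ \cite{FP}.

Let $O=SO(2n-1)/U(n-1)$ be the adjoint orbit consisting of skew endomorphisms $\psi$ of $\RR^{2n-1}$ which are complex structures on a hyperplane $u^\perp$ and kill its unit normal $u$. Here $u$ is determined by $\psi$ and the orientation. The orbit $O$ is the K\"ahler manifold of maximal isotropic subspaces $E_\psi\subset\CC^{2n-1}$. Let
\[U=\{(\psi,v)\in O\times\CC^{2n-1}:v\in E_\psi\}\]
be the total space of the tautological bundle $E$, with the restriction of the product K\"ahler form.

\begin{lma}\label{cyclic}
With suitable scalings, $\tilde Z\cong T^*\RR\times U$. For every $1\neq\gamma\in\Gamma$ we have $\ip{\gamma}\backslash\tilde Z\cong T^*S^1\times U$.
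\end{lma}
\begin{proof}
The element $\gamma$ is loxodromic. The stabiliser of an endpoint of its axis is
\[Q=(\RR\times SO(2n-1))\ltimes\RR^{2n-1},\]
with $\gamma\in\RR\times SO(2n-1)$. The group $Q$ is transitive on hyperbolic space, and $SO(2n-1)$ is transitive on the twistor fibre. So $Q$ is transitive on $\tilde Z$, and the moment map makes $\tilde Z$ a symplectic covering of a coadjoint orbit of $Q$.

The standard complex structure in $\mathfrak{so}(2n)$ restricts to a functional on the Lie algebra of $Q$. Its components are $0$, an element $\psi\in O$, and a nonzero multiple of the corresponding vector $u$. By the description of coadjoint orbits of semidirect products \cite{Raw}, its orbit is $T^*\RR\times U'$, where $U'$ is the orbit of $(\psi,u)$ under the Euclidean group. This is simply connected, so it is $\tilde Z$. Explicitly,
\[U'=\{(\psi,x):\psi\in O,\ x\in u^\perp\},\]
and the $SO(2n-1)$-moment map is $\psi+u\wedge x$. Here $u\wedge x$ is the skew endomorphism $\ip{u,\cdot}x-\ip{x,\cdot}u$.

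Put $\rho=\sqrt{1+|x|^2}$, and let $g$ be the rotation in the plane of $u$ and $\psi x$ taking $u$ to $(u+\psi x)/\rho$. Evaluating on $u$, $x$ and $\psi x$ gives
\[\psi+u\wedge x=g(\psi+x'\wedge\psi x')g^{-1},\qquad x'=\frac{x}{\sqrt{1+\rho}}.\]
Identify $u^\perp$ with $E_\psi$ by projection. The moment map of $U$ is then $\psi+x'\wedge\psi x'$, once the form on $\CC^{2n-1}$ is suitably scaled. So $(\psi,x)\mapsto g\cdot(\psi,x')$ is an equivariant diffeomorphism $U'\to U$ intertwining moment maps. The generic orbits are hypersurfaces, so an invariant symplectic form is determined by its moment map. Hence $U'\cong U$.

Finally, $\gamma$ acts by a translation $\ell\neq0$ on $T^*\RR$, and on $U$ by the time-$\ell$ map of a Hamiltonian flow $\phi_t$ generated by some function $H$. The symplectomorphism $(t,s,w)\mapsto(t,s+H(w),\phi_{-t}w)$ conjugates $\gamma$ to a pure translation.
\end{proof}

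\subsection{Compactly supported classes}
The map $v:U\to\CC^{2n-1}$ is proper and holomorphic. We use almost complex structures on $U$ which are standard outside a compact set. The maximum principle for $|v|^2$ then makes the evaluation maps for spheres proper. So $QH^*(U)$ is defined, and the image $I$ of $H^*_c(U)\to H^*(U)$ is an ideal in it.

\begin{lma}\label{nilp}
$I\star I=0$.
\end{lma}
\begin{proof}
We restore the Novikov variable $q$, of degree $4(n-2)$. By the Thom isomorphism $I=e\cup H^*(O)$, where $e$ is the Euler class of $E$. It has degree $2n-2$. By induction on degree, $e$ also generates $I$ as a quantum ideal, so it suffices to show that $e\star e=0$.

As a real bundle, $E$ is the pullback of $TS^{2n-2}$ by $\psi\mapsto u$. Hence $e\cup e=0$. The coefficients of positive powers of $q$ in $e\star e$ are elements of $I$ of degree at most 4. For $n\geq4$ there are none, and we are done.

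For $n=3$ we have $O=\CC\PP^3$, and $e$ is a multiple of the pullback to $\tilde Z$ of the cup square of $\alpha=c_1(Z)$. In proving the lemma we may choose $\Gamma$ so that the Stiefel--Whitney classes of the hyperbolic manifold vanish. By \cite[Theorem A]{Ev} (see also \cite{Hug}), we then have
\[\alpha\cup\alpha=\alpha\star\alpha-4q,\qquad(\alpha\star\alpha-4q)^{\star2}=\pm8\alpha\chi,\]
where $\chi$ is the pullback of the Euler class of the hyperbolic manifold. Pullback to $\tilde Z=T^*\RR\times U$ preserves the quantum product, because spheres lift, and it kills $\chi$. So $e\star e=0$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}
A subgroup of $\Gamma$ either is cyclic or contains a nonabelian free group. Suppose the image of $\pi_1(L)$ is cyclic, possibly trivial. By Lemma \ref{cyclic} we can lift $L$ to $T^*S^1\times U$.

Scalar multiplication on the fibres of $E$ is a Hamiltonian circle action. We use its Seidel element as in the work of Ritter \cite{Rit} and Ritter--\v{Z}ivanovi\'c \cite{RZ}. Run the loop in the direction for which, in the associated fibration over $S^2$, the map $v$ takes values in $\mathcal{O}(-1)^{\oplus(2n-1)}$. This bundle has negative curvature, so along a holomorphic section $|v|^2$ is subharmonic wherever it is large. The moduli spaces of sections are therefore compact. It follows that the Seidel element $\mS$ is defined and lies in $I$.

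The gluing argument for (F3) uses fibrations over the strip in which this curvature is concentrated near an interior point. The curvature keeps its sign throughout, so the same maximum principle supplies the necessary compactness. Hence multiplication by $\mS$ on $HF(L,L)$ is, up to sign, the automorphism induced by the loop. But $\mS\star\mS=0$ by Lemma \ref{nilp}. An automorphism whose square is zero acts on the zero vector space, so $HF(L,L)=0$.\qed

\medskip
Reznikov's Lagrangians map onto subgroups of $\Gamma$ of cohomological dimension $n$. It would be interesting to know whether every brane in $Z$ with nonzero Floer cohomology has image of cohomological dimension at least $n$, and whether an eigenvalue can fail to be realised on a closed manifold with $c_1=[\omega]$.

\end{document}
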